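\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\F}{\mathcal F}
\newcommand{\W}{\mathcal W}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}
\title[Chern classes of resolutions]
{Chern classes of resolutions of singularities and orbifold Chern classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Chern-Schwartz-MacPherson class, constructible function, Wu formula, orbifold Euler characteristic, Brauer group}

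\begin{abstract}
We determine which constructible functions on a complex quasi-projective variety record the Euler characteristics of the fibres of a resolution of singularities, the resolution being fixed in codimension two. This also determines the images of the Chern classes of these resolutions. The answer is a Wu formula modulo $2$ for MacPherson's transformation. We apply it to a conjecture of Ohmoto on orbifold Chern classes. The conjecture holds as stated, for all linear algebraic groups. For Gorenstein quotients it holds with a nonsingular model in dimension at most five, for isolated singularities and for symmetric products. In general a nonsingular model is obstructed, for instance by the Brauer group.
\end{abstract}
\maketitle

\section{Introduction}

Let $Y$ be a complex algebraic variety and $f:V\to Y$ a {\it resolution}, that is, a projective birational morphism from a nonsingular variety. The image in $Y$ of the Chern class of $V$ depends on $f$. MacPherson's natural transformation $C_*:\F(Y)\to A_*(Y)$, from constructible functions to the Chow group (\cite{Mac}, \cite{Ken}), describes the dependence:
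$$f_*(c(TV)\frown[V])=C_*(f_*\one_V),\qquad (f_*\one_V)(y)=\chi(f^{-1}(y)).$$
Thus the question of which classes come from resolutions leads to the question of which functions have the form $f_*\one_V$.

The best known instance concerns the quotient $Y=X/G$ of a nonsingular variety by a finite group. Let $\kappa(y)$ be the number of conjugacy classes of the stabilizer $G_x$ of a point $x$ over $y$. The integral of $\kappa$ is the {\it orbifold Euler characteristic}, and $C_*(\kappa)$ is the {\it orbifold Chern class}. Hirzebruch and H\"ofer \cite{HH} observed in examples that the former is the Euler characteristic of a suitable resolution. For a crepant resolution of a Gorenstein quotient one has $f_*\one_V=\kappa$ (Batyrev \cite{Bat}); the consequences for Chern classes were developed by Aluffi \cite{Alu} and by de Fernex, Lupercio, Nevins and Uribe \cite{FLNU}. From dimension four on, however, crepant resolutions need not exist.

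In his work on equivariant Chern classes, Ohmoto conjectured that some model with this property always exists \cite[\S 6.2]{Oh}. For a linear algebraic group $G$ and a $G$-variety $X$ he defined the invariant constructible functions
$$\alpha^{(k)}_{X/G}(x)=\chi(\Com(G_x;k)),$$
where $\Com(H;k)$ is the set of commuting $k$-tuples in $H$. After clearing the denominator $\chi(G)$, the conjecture asks for a $G$-variety $\tilde X$ and a proper $G$-morphism $f:\tilde X\to X$ with
\begin{equation}\label{conj}
f_*\alpha^{(1)}_{\tilde X/G}=\alpha^{(2)}_{X/G}.
\end{equation}
For finite $G$ this says that the fibres of $\tilde X/G\to Y$ have Euler characteristic $\kappa$. The motivation given in \cite{Oh} is the case where $\tilde X/G$ is a desingularization of $Y$.

In this paper we answer the general question and then apply the answer to quotients. Two notions are needed. For a quasi-projective scheme $E$, let $S_1:A_{d+1}(E)/2\to A_d(E)/2$ be the first homological Steenrod operation \cite{Bro}, and let $C_d$ be the $d$-dimensional component of $C_*$. We define the group of {\it Wu functions} by
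$$\W_n(E):=\{\psi\in\F(E)\mid C_d(\psi)=S_1C_{d+1}(\psi)\text{ in }A_d(E)/2\text{ if $n-d$ is odd}\}.$$
For a subvariety $S\subset Y$, we write $\varphi(S)$ for the value of $\varphi\in\F(Y)$ at a general point of $S$. The {\it index} $\iota(S)$ is the greatest common divisor of the degrees of the closed points in the fibre of a resolution over the generic point of $S$. It does not depend on the resolution.

\begin{thm}\label{main}
Let $Y$ be a quasi-projective variety of dimension $n$, $\pi:V\to Y$ a resolution, and $B\subset Y$ a closed subset of codimension at least $3$. For $\varphi\in\F(Y)$ the following are equivalent:
\begin{enumerate}
\item[(a)] $\varphi=f_*\one_{V'}$ for a resolution $f:V'\to Y$ isomorphic to $\pi$ over $Y-B$;
\item[(b)] $\varphi-\pi_*\one_V\in\pi_*\W_n(\pi^{-1}(B))$.
\end{enumerate}
They imply
\begin{enumerate}
\item[(c)] $\varphi-\pi_*\one_V\in\W_n(B)$, and $\iota(S)$ divides $\varphi(S)$ for every subvariety $S\subset B$.
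\end{enumerate}
If $\iota(S)$ is odd for all $S\subset B$, the three conditions are equivalent.
\end{thm}

At the points of codimension at most $2$, the resolutions of $Y$ are given by the classical theory of surfaces. The theorem accounts for all the remaining freedom. For example, if $n\ge4$ is even and $Y$ has isolated singularities, then its Chern-Schwartz-MacPherson class and its Chern-Mather class are each the image of the Chern class of a single resolution (Corollary \ref{isolated}).

For Gorenstein quotients the Wu condition in (c) turns out to hold automatically, while the index condition does not.

\begin{thm}\label{orb}
Let a finite group $G$ act faithfully on a nonsingular quasi-projective variety $X$, with $G_x\subset SL(T_xX)$ for all $x$, and put $Y=X/G$.
\begin{enumerate}
\item If $Y$ has a resolution $f:V'\to Y$ with $f_*\one_{V'}=\kappa$, then $\iota(S)$ divides $\kappa(S)$ for every subvariety $S$.
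\item Suppose that $\iota(S)$ is odd and divides $\kappa(S)$ for every subvariety $S\subset\Sing Y$ of codimension at least $4$ in $Y$. Then such a resolution exists, and it can be chosen to be an isomorphism over $Y-\Sing Y$. If $|G|$ is odd, the condition in {\rm(1)} is necessary and sufficient.
\item The hypothesis of {\rm(2)} holds if $\dim X\le5$, if $\dim\Sing Y\le1$, if $G$ is a diagonal group acting on $\C^n$, or if $Y$ is a symmetric product of a nonsingular variety of even dimension.
\item The condition in {\rm(1)} fails in an example of dimension $8$, and also in examples with $|G|$ odd.
\end{enumerate}
\end{thm}

For the resolutions in (2), $f_*(c(TV')\frown[V'])$ is the orbifold Chern class, with integer coefficients. If singular models are allowed, the obstruction disappears. As in \cite{Oh}, a $G$-variety is assumed to have a closed equivariant embedding into a nonsingular $G$-variety.

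\begin{thm}\label{ohmoto}
{\rm(1)} For every linear algebraic group $G$, every $G$-variety $X$ and every $k\ge1$, there are an irreducible $G$-variety $\tilde X$ and a proper $G$-morphism $f:\tilde X\to X$ with $f_*\alpha^{(1)}_{\tilde X/G}=\alpha^{(k)}_{X/G}$. In particular Ohmoto's conjecture holds.

{\rm(2)} Let $G$ be finite and act faithfully on a normal quasi-projective variety $X$. Then \eqref{conj} holds for some proper birational $f$ if and only if no element $g\ne1$ fixes a divisor pointwise.
\end{thm}

The corresponding identities of equivariant Chern classes follow from the naturality of Ohmoto's transformation $C^G_*$.

\begin{rem}
Our models are not canonical, and we make no claim about their Betti numbers. When even indices occur, the complete criterion is condition (b), which is stated on a resolution; we do not know whether the divisibility in Theorem \ref{orb} (1) is then sufficient. We also leave dimensions $6$ and $7$ in Theorem \ref{orb} undecided.
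\end{rem}

Several of our tools have predecessors. The relation defining $\W_n$ is a complex analogue of the Bockstein relation between Stiefel-Whitney homology classes \cite{HT}. In real algebraic geometry, Euler characteristics of fibres and their relation to discriminants were studied in \cite{MP} and \cite{CK}; our double covers play a similar role. Blowing up inside exceptional projective spaces to adjust numerical invariants is the method of \cite{PS} for Hodge numbers. For relations between the index and Euler characteristics of coherent sheaves, see \cite{ELW}.

The sections are arranged in the following way. In \S2 we study Wu functions and the index, and find generators of $\W_n$. In \S3 we realize the generators by blow-ups, prove Theorem \ref{main}, and draw consequences for Chern classes. Theorem \ref{orb} is proved in \S4. The proof of Theorem \ref{ohmoto}, in \S5, is more elementary and does not use the Wu formula.

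\section{Constructible functions and the Wu formula}

\subsection{Conventions}
Except in \S\ref{groups}, we work with reduced quasi-projective schemes over $\C$. Varieties are irreducible and subvarieties are closed. Functions on closed subsets are extended by zero. For a projective morphism $g:Z\to E$ we write
$$\br Z:=g_*\one_Z\in\F(E);$$
the target will be clear from the context. If $T$ is a subvariety, then $C_*(\one_T)$ is $[T]$ plus terms of lower dimension. In particular $C_*$ is surjective.

A {\it tower} over a nonsingular variety is a composite of blow-ups along nonsingular subvarieties of codimension at least $2$. For one such blow-up $V_2\to V_1$, with centre $Z$ of codimension $c$, we have
\begin{equation}\label{blowup}
\br{V_2}=\br{V_1}+(c-1)\br Z .
\end{equation}
Every scheme-theoretic point in the base of a tower has a preimage with the same residue field, since the fibres of each blow-up are projective spaces.

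We use embedded resolution, elimination of indeterminacy, and weak factorization. The last is needed in the following form. Let $Z$ and $Z'$ be nonsingular varieties, projective over $E$, and let $E_0\subset E$ be a closed subset containing neither image. If $Z$ and $Z'$ are isomorphic over $E-E_0$, then they are joined by a chain of blow-ups and blow-downs of nonsingular varieties projective over $E$, with nonsingular centres lying over $E_0$. This is \cite[Theorem 0.1.1]{AKMW}, applied to nonsingular projective compactifications mapping to a compactification of $E$.

\subsection{Wu functions}
We recall what we need about Steenrod operations (\cite{Bro}, \cite[Chapter XI]{EKM}). The operation $S_1$ commutes with projective pushforward. On a nonsingular variety $Z$,
$$S_1(a\frown[Z])=(S^1a+c_1(TZ)\,a)\frown[Z],$$
where $S^1$ is a derivation of $A^*(Z)/2$ which commutes with pullback and squares divisor classes.

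\begin{lem}\label{wu}
\begin{enumerate}
\item $\W_n(E)$ contains $2\F(E)$, depends only on the parity of $n$, and is preserved by projective pushforward.
\item $(c-1)\,\W_{n-c}(E)\subset\W_n(E)$ for every integer $c$.
\item If $Z$ is a nonsingular variety projective over $E$, then $\br Z\in\W_{\dim Z}(E)$.
\item For $Z$, $Z'$ and $E_0$ as in weak factorization, $\br Z-\br{Z'}\in\W_{\dim Z}(E_0)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) follows from the definition and the naturality of $C_*$ and $S_1$. For (2), either $c$ or $c-1$ is even.

The splitting principle gives $S^1c_i=c_1c_i+(i+1)c_{i+1}$ modulo $2$. Hence
$$S_1(c_i(TZ)\frown[Z])=c_{i+1}(TZ)\frown[Z]\qquad\text{for even }i .$$
This says that $\one_Z\in\W_{\dim Z}(Z)$, and (3) follows by pushing forward. Finally, (4) follows from weak factorization, \eqref{blowup}, (2) and (3).
\end{proof}

The ambient scheme matters here. A function supported on $E_0$ may belong to $\W_n(E)$ and not to $\W_n(E_0)$, because $E$ carries more rational equivalences.

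\subsection{The index}
Let $p:E'\to E$ be projective and surjective. For a subvariety $S\subset E$, let $\iota_p(S)$ be the greatest common divisor of the degrees $[\C(T):\C(S)]$, where $T\subset E'$ runs over the subvarieties with $p(T)=S$ and $\dim T=\dim S$.

\begin{lem}\label{index}
A function $\psi\in\F(E)$ lies in $p_*\F(E')$ if and only if $\iota_p(S)$ divides $\psi(S)$ for every $S$. In that case $\psi=p_*\psi'$ for a function $\psi'$ supported on a closed subset of dimension at most $\dim E$.
\end{lem}

\begin{proof}
Suppose that $\psi=p_*\psi'$. Restrict $\psi'$ to $p^{-1}(S)$ and put $s=\dim S$. Naturality gives $\psi(S)[S]=p_*C_s(\psi'|_{p^{-1}(S)})$ in $A_s(S)=\Z[S]$, and the right side is divisible by $\iota_p(S)$.

Conversely, assume the divisibility. For each top-dimensional component $S$ of the support of $\psi$, subtract an integral combination of functions $p_*\one_T$, with $T$ as above, having the value $\psi(S)$ on $S$. The difference still satisfies the divisibility, by the first part, and its support has smaller dimension. Induction gives both remaining assertions.
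\end{proof}

The next statement is the Lang-Nishimura lemma.

\begin{lem}\label{LN}
Let $\pi:V\to Y$ be a resolution, and $R\to Y$ a dominant morphism from an integral regular noetherian scheme. For every $x\in R$, the morphism $\Spec k(x)\to Y$ lifts to $V$.
\end{lem}

\begin{proof}
A regular system of parameters at $x$ defines a valuation ring of the function field of $R$ which dominates $\mathcal O_{R,x}$ and has residue field $k(x)$. Its generic point lifts to $V$, since $\pi$ is birational. Apply the valuative criterion of properness.
\end{proof}

Taking for $R$ a second resolution shows that $\iota(S)=\iota_\pi(S)$ is independent of $\pi$.

\subsection{Generators}
We now prove a converse to Lemma \ref{wu} (3). The idea is that a principal divisor modulo $2$ is the branch divisor of a double cover.

\begin{prop}\label{gen}
Let $p:E'\to E$ be projective and surjective, with $\iota_p(S)$ odd for every $S$; for instance $p=\mathrm{id}$. Then $\W_n(E)$ is generated by $2\F(E)$ and the functions $\br Z\in\F(E)$, where $Z$ is a nonsingular variety projective over $E'$, generically finite over its image in $E$, and $\dim Z\equiv n\pmod 2$.
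\end{prop}

\begin{proof}
These functions belong to $\W_n(E)$ by Lemma \ref{wu}. For each subvariety $T\subset E$, choose a subvariety $T'\subset E'$ of the same dimension, mapping onto $T$ with odd degree.

Let $\psi\in\W_n(E)$, and let $d$ be the dimension of the set on which $\psi$ is odd. It suffices to lower $d$ by subtracting functions $\br Z$. Let $D_1,\dots,D_m$ be the $d$-dimensional subvarieties for which $\psi(D_i)$ is odd. If $n-d$ is even, subtract $\sum_i\br{Z_i}$, where $Z_i$ is a resolution of $D_i'$.

Suppose that $n-d$ is odd. Modulo $2$ we have $C_{d+1}(\psi)=0$ and $C_d(\psi)=\sum_i[D_i]$. The Wu condition therefore gives a congruence of cycles
$$\sum_i[D_i]\equiv\sum_j\dv(h_j)\pmod 2,$$
where $T_j\subset E$ are subvarieties of dimension $d+1$ and $h_j\in\C(T_j)^*$.

Fix one pair $(T,h)=(T_j,h_j)$, and let $e$ be the odd degree of $T'$ over $T$. The divisor of $h$ on $T'$ pushes forward to $e\dv(h)$. So if $h$ is a square in $\C(T')$, the pair may be omitted. Otherwise let $Z$ be a resolution of the normalization of $T'$ in $\C(T')(\sqrt h)$. Then $\dim Z=d+1\equiv n$, and $\br Z(T)=2e$ is even.

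Let $D\subset T$ be a subvariety of dimension $d$. The morphism $Z\to T$ is finite over the generic point of $D$. Hence $\br Z(D)$ is the sum of the degrees over $D$ of the prime divisors of $Z$ dominating $D$. Group these according to the prime divisor $\Delta$ of the normalization of $T'$ over which they lie. Their degrees over $\Delta$ add up to $1$ if $\ord_\Delta h$ is odd, and to $2$ otherwise. Thus
$$\br Z(D)\equiv\sum_\Delta[\C(\Delta):\C(D)]\,\ord_\Delta h=e\,\ord_Dh\equiv\ord_Dh\pmod2 .$$
After subtracting these functions for all $j$, we obtain a function which is even outside a closed subset of dimension less than $d$.
\end{proof}

\section{Resolutions with prescribed Euler characteristics}

\subsection{Construction of towers}
In this subsection all functions $\br Z$ are taken on the nonsingular variety $V$.

\begin{prop}\label{tower}
Let $V$ be nonsingular of dimension $n$, $E\subsetneq V$ a closed subset, $V_1\to V$ a tower, and $\psi\in\W_n(E)$. There is a tower $V_2\to V_1$, with centres over $E$, such that
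$$\br{V_2}-\br{V_1}-\psi\in2\F(E).$$
If $E$ has codimension at least $3$, one can arrange $\br{V_2}-\br{V_1}=\psi$.
\end{prop}

\begin{proof}
We use induction on $d=\dim E$, the empty case being trivial. Put $c=n-d$. Let $N\subset\W_n(E)$ be the union of the groups $\W_n(E_0)$ over all closed $E_0\subset E$ of dimension less than $d$. It is a subgroup. By induction it suffices to prove both assertions modulo $N$.

By Proposition \ref{gen}, $\W_n(E)/N$ is generated by the following functions, where $T$ runs over the $d$-dimensional components of $E$:
\begin{itemize}
\item $2\cdot\one_T$;
\item if $c$ is even, $\br Z$ with $Z$ nonsingular and $Z\to T$ projective, surjective and generically finite.
\end{itemize}
For any $Z$ as in the second item, whatever the parity of $c$,
\begin{equation}\label{twice}
2\br Z\equiv2\deg(Z/T)\cdot\one_T\pmod N,
\end{equation}
since the difference is an even function with smaller support. If $c=1$ there is nothing to prove, so let $c\ge2$. Fix $T$, a resolution $\tilde T$ of $T$, and put $K=\C(T)$.

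{\it The basic operation.} In any tower over $V$, take a subvariety $T'$ of codimension $c'\ge2$ which maps onto $T$ with smooth generic fibre. Perform an embedded resolution of $T'$ with centres over $\Sing T'$, and then blow up the strict transform $Z$. Since $\Sing T'$ does not dominate $T$, the preliminary blow-ups contribute elements of $N$, by \eqref{blowup} and Lemma \ref{wu}. So the operation adds $(c'-1)\br Z$ modulo $N$. By Lemma \ref{wu} (2) and (4), we may replace $Z$ in this expression by any nonsingular variety projective over $T$ with the same generic fibre.

We use the operation in three ways.

(i) Choose a subvariety mapping birationally onto $T$ and apply the operation to it. Do this twice. In total this adds $2(c-1)\br{\tilde T}\equiv2(c-1)\one_T$. Afterwards the fibre over the generic point of $T$ contains $\PP^{c-1}_K$.

(ii) Let $c\ge3$, and let $C$ be a nonsingular complex plane curve of degree $a$. Perform (i), and apply the operation to the closure of $C_K\subset\PP^2_K\subset\PP^{c-1}_K$. This closure has codimension $c-1$, and we may compute with $\tilde T\times C$. As $\chi(C)=a(3-a)$ is even, the total added is
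$$\bigl(2(c-1)+(c-2)\,a(3-a)\bigr)\one_T\pmod N .$$

(iii) Let $c$ be even and $\br Z$ a generator of the second kind. Perform (i). By the primitive element theorem, $\PP^{c-1}_K$ has a closed point with residue field $\C(Z)$. Apply the operation to its closure. The total added is $2(c-1)\one_T+(c-1)\br Z$. By \eqref{twice}, this is congruent modulo $N$ to $\br Z$ plus an even multiple of $\one_T$.

These moves are available in every tower over $V$, and their effects modulo $N$ do not depend on the tower. Using (iii) and \eqref{twice}, we realize $\psi$ modulo $N$ and even multiples of the functions $\one_T$. This proves the first assertion.

If $c\ge3$, the coefficients in (i) and (ii) include $2(c-1)$, then $2(2c-3)$ for $a=1$, and negative numbers for large $a$. A subsemigroup of $\Z$ with elements of both signs is a group, and $\gcd(c-1,2c-3)=1$. Hence repeated moves (i) and (ii) add any even multiple of $\one_T$. This proves the second assertion.
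\end{proof}

\subsection{Proof of Theorem \ref{main}}
Put $E=\pi^{-1}(B)$.

(b)$\Rightarrow$(a). Write $\varphi=\pi_*(\one_V+\psi)$ with $\psi\in\W_n(E)$. The first assertion of Proposition \ref{tower} gives a tower $V_1\to V$, with centres over $E$, such that
$$\br{V_1}=\one_V+\psi+2\psi_0\quad\text{in }\F(V),\qquad\psi_0\in\F(E).$$
Apply Lemma \ref{index} to $E\to B$. It gives $\pi_*\psi_0=\pi_*\psi_1$, where $\psi_1$ is supported on a closed subset $E_1\subset E$ with $\dim E_1\le\dim B\le n-3$. Since $-2\psi_1\in\W_n(E_1)$, the second assertion of Proposition \ref{tower} gives a tower $V'\to V_1$, with centres over $E_1$, such that $\br{V'}=\br{V_1}-2\psi_1$. Pushing forward to $Y$ yields $\varphi$.

(a)$\Rightarrow$(b). Now take all functions $\br Z$ on $Y$. We claim that
$$\br Z\in\pi_*\W_{\dim Z}(E)$$
whenever $Z$ is a nonsingular variety, projective over some resolution of $Y$, whose image in $Y$ lies in $B$. By Lemma \ref{LN} there is a rational map $Z\dashrightarrow V$ over $Y$. Choose a tower $Z'\to Z$ on which it becomes a morphism. Its image lies in $E$, so $\br{Z'}\in\pi_*\W_{\dim Z}(E)$. Moreover
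$$\br Z=\br{Z'}-\sum_j(c_j-1)\br{Z_j},$$
where the centres $Z_j$ have dimension $\dim Z-c_j$ and satisfy the hypothesis of the claim. The claim follows by induction on $\dim Z$ and Lemma \ref{wu} (2).

By weak factorization, $f_*\one_{V'}-\pi_*\one_V$ is a sum of terms $\pm(c-1)\br Z$, where $Z$ is nonsingular of codimension $c$ in a resolution of $Y$ and lies over $B$. The claim and Lemma \ref{wu} (2) give (b).

(b)$\Rightarrow$(c). This follows from Lemma \ref{wu} (1) and Lemma \ref{index}.

(c)$\Rightarrow$(b) when the indices are odd. Proposition \ref{gen}, applied to $E\to B$, gives
$$\varphi-\pi_*\one_V=\pi_*\lambda+2\mu,\qquad\lambda\in\W_n(E),\quad\mu\in\F(B).$$
For $S\subset B$, condition (c) and Lemma \ref{index} show that $\iota(S)$ divides $2\mu(S)$, hence $\mu(S)$. By Lemma \ref{index} again, $\mu=\pi_*\mu'$ with $\mu'\in\F(E)$, and $\lambda+2\mu'\in\W_n(E)$. \qed

\subsection{Chern classes of resolutions}

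\begin{cor}
In the situation of Theorem \ref{main}, the classes $f_*(c(TV')\frown[V'])$ of the resolutions in {\rm(a)} are exactly the classes
$$\pi_*(c(TV)\frown[V])+\pi_*\gamma,$$
where $\gamma=\sum_d\gamma_d\in A_*(\pi^{-1}(B))$ satisfies $\gamma_d\equiv S_1\gamma_{d+1}\pmod2$ whenever $n-d$ is odd.
\end{cor}

\begin{proof}
Apply $C_*$ to Theorem \ref{main}, and use its surjectivity on $\pi^{-1}(B)$.
\end{proof}

\begin{cor}\label{isolated}
Let $Y$ have isolated singularities and dimension $n\ge3$. Consider the resolutions which are isomorphisms over $Y-\Sing Y$. If $n$ is odd, the Euler characteristics of the exceptional fibres have fixed parities and are otherwise arbitrary. If $n$ is even, they are arbitrary integers, and each of $C^{SM}(Y)$ and $C^M(Y)$ is the image of the Chern class of such a resolution.
\end{cor}

\begin{proof}
Take $B=\Sing Y$. Points have index $1$, and $\W_n(pt)$ is $2\Z$ for odd $n$ and $\Z$ for even $n$. For the last assertion, take for $\varphi$ the function $\one_Y$ or the local Euler obstruction $Eu_Y$.
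\end{proof}

The Wu formula is also the only restriction on morphisms between nonsingular varieties.

\begin{cor}
Let $M$ be a nonsingular variety and $\psi\in\F(M)$. There is a projective morphism $g:Z\to M$ from a nonsingular variety, with $\dim Z\equiv n\pmod2$ and $g_*\one_Z=\psi$, if and only if $\psi\in\W_n(M)$.
\end{cor}

\begin{proof}
Necessity is Lemma \ref{wu} (3). For sufficiency choose an abelian variety $A$ with $\dim A\ge3$ and $\dim M+\dim A\equiv n$. Apply Proposition \ref{tower} to $V=M\times A$ and $E=M\times\{0\}$. Then project to $M$, using $\chi(A)=0$.
\end{proof}

\begin{rem}
The Wu condition is global. Let $p\ne q$ be points of $\PP^n$, with $n\ge5$ odd. The function $\one_{\PP^n}+\one_p+\one_q$ is realized by a tower with centres over the line through $p$ and $q$. It is not realized by any tower with centres over $\{p,q\}$.
\end{rem}

\section{Orbifold Chern classes}

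\subsection{Finite groups}\label{finite}
Let $G$ be finite and $f:\tilde X\to X$ a proper $G$-morphism. Let $x\in X$ lie over $y\in Y=X/G$, and put $F=f^{-1}(x)$. Then
$$(f_*\alpha^{(1)}_{\tilde X/G})(x)=\sum_{g\in G_x}\chi(F^g)=|G_x|\,\chi(F/G_x),\qquad
\alpha^{(2)}_{X/G}(x)=|G_x|\,\kappa(y).$$
The fibre of $\tilde X/G\to Y$ over $y$ is $F/G_x$. So \eqref{conj} says that this fibre has Euler characteristic $\kappa(y)$.

Conversely, let $\tilde Y\to Y$ be projective and birational, and let $\tilde X$ be the component of $X\times_Y\tilde Y$ dominating $X$. It is $G$-stable and birational to $X$, and $\tilde X/G=\tilde Y$. Thus a birational solution of \eqref{conj} is obtained from any $\tilde Y$ with $\br{\tilde Y}=\kappa$.

\subsection{The Wu formula for quotients}
We use the destackification theorem of Bergh and Rydh (\cite[Theorem B]{BR} and the remark on projectivity following it; see also \cite{Ber}). Let $\mathcal X$ be a smooth separated Deligne-Mumford stack of finite type over $\C$ with quasi-projective coarse space. There is a sequence of blow-ups along smooth centres and root constructions along smooth divisors, after which the coarse space is nonsingular. The induced maps of coarse spaces are projective. By the functoriality of the sequence, no centre meets the open substack where the stabilizers are trivial.

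\begin{lem}\label{stack}
Let $\mathcal X$ be as above, irreducible of dimension $m$, with coarse space $Y$. Then $\one_Y\in\W_m(Y)$. Suppose that the locus $\Sigma\subset Y$ of nontrivial stabilizers is a proper subset. Then $\pi_*\one_V-\one_Y\in\W_m(\Sigma)$ for every resolution $\pi:V\to Y$ which is an isomorphism over $Y-\Sigma$.
\end{lem}

\begin{proof}
A root construction does not change the coarse space. A blow-up with centre of codimension $c$ induces a map of coarse spaces whose nontrivial fibres are quotients of $\PP^{c-1}$ by finite linear groups. These have Euler characteristic $c$. Hence the final nonsingular coarse space $Y'$ satisfies
$$\br{Y'}=\one_Y+\sum_i(c_i-1)\br{Z_i}.$$
Here $Z_i$ is the coarse space of a smooth irreducible stack of dimension $m-c_i$, and it lies over $\Sigma$. By induction on $m$ and Lemma \ref{wu} (2), the sum belongs to $\W_m(\Sigma)$. Since $\br{Y'}\in\W_m(Y)$, the first assertion follows. For the second, compare $Y'$ with $V$ by Lemma \ref{wu} (4).
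\end{proof}

From now on $X$ and $G$ are as in Theorem \ref{orb}, and $n=\dim X$. The stabilizers contain no pseudo-reflections, so $\Sigma=\Sing Y$.

\begin{prop}\label{kappa}
There are a resolution $\pi:V\to Y$, which is an isomorphism over $Y-\Sigma$, and a closed subset $B\subset\Sigma$ of codimension at least $4$ in $Y$, such that $\kappa-\pi_*\one_V\in\W_n(B)$.
\end{prop}

\begin{proof}
We first show that $\kappa-\one_Y\in\W_n(\Sigma)$. Put $I=\{(g,x)\mid g\ne1,\ gx=x\}$, with $G$ acting by conjugation on the first factor. Then $\kappa-\one_Y=\br{I/G}$. Each component of $I/G$ has the form $Z/H$, where $Z$ is a component of some $X^g$ and $H$ is its stabilizer in the centralizer of $g$.

The involution $(g,x)\mapsto(g^{-1},x)$ permutes the components of $I/G$ and commutes with the map to $Y$. Two components which are exchanged contribute an even function. If $Z/H$ is preserved, there is $h\in G$ with $hgh^{-1}=g^{-1}$ and $hZ=Z$. The eigenvalues of $g$ on the normal bundle of $Z$, with their multiplicities, are then stable under inversion. None of them is $1$, and $-1$ has even multiplicity because $\det g=1$. So $Z$ has even codimension, and $\br{Z/H}\in\W_n(\Sigma)$ by Lemma \ref{stack}. This proves $\kappa-\one_Y\in\W_n(\Sigma)$.

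Next we choose $\pi$. Let $B_0\subset\Sigma$ be the image of the set of $x$ for which $(T_xX)^{G_x}$ has codimension at least $4$. It is closed and has codimension at least $4$. The main component of the $G$-Hilbert scheme of $X$ is projective over $Y$ and isomorphic to it over $Y-\Sigma$. Near a point of $Y-B_0$ the action is \'etale locally induced from the linear action of $G_x$ on $(T_xX)^{G_x}\oplus L$, where $\dim L\le3$ and $G_x\subset SL(L)$. There the $G$-Hilbert scheme is the product of $(T_xX)^{G_x}$ with the $G_x$-Hilbert scheme of $L$. The latter is a crepant resolution of $L/G_x$ \cite{BKR}, so the Euler characteristic of its central fibre is the number of conjugacy classes of $G_x$ \cite{Bat}.

Let $V$ be a resolution of this main component which is an isomorphism over its nonsingular locus. Then $\eta=\kappa-\pi_*\one_V$ is supported on $B_0$. By the first step and Lemma \ref{stack}, $\eta\in\W_n(\Sigma)$.

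For $n-d$ odd, consider the class $C_d(\eta)-S_1C_{d+1}(\eta)$ in $A_d(B_0)/2$. It vanishes for $d\ge n-3$, because the group is zero. For $d\le n-5$ it maps to zero in $A_d(\Sigma)/2$, and this vanishing involves only finitely many subvarieties of $\Sigma$ of dimension at most $d+1\le n-4$. Let $B$ be the union of $B_0$ and all these subvarieties.
\end{proof}

\subsection{Proof of Theorem \ref{orb} (1)--(3)}
Assertion (1) follows from Lemma \ref{index}. The existence statement in (2) follows from Proposition \ref{kappa} and the implication (c)$\Rightarrow$(a) of Theorem \ref{main}.

Let $S\subset Y$ be a subvariety, $K=\C(S)$, and $x\in X$ a point over the generic point of $S$. The extension $k(x)/K$ is Galois, and its group is a quotient of the decomposition group $D\subset G$ of $x$. Lemma \ref{LN}, with $R=X$, shows that $\iota(S)$ divides $[k(x):K]$, hence $|G|$. This gives the last sentence of (2).

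For (3) we show that $\iota(S)=1$ for all the subvarieties in question. Suppose that there are a $G$-torsor $P$ over $K$ and an equivariant morphism $P\to X$ over $\Spec K\to Y$. The twisted form $(X\times P)/G$ is then a smooth $K$-variety with a $K$-point, and it dominates $Y$. Lemma \ref{LN} gives $\iota(S)=1$.

If $\dim S\le1$, the absolute Galois group of $K$ has cohomological dimension at most $1$ by Tsen's theorem, so it is projective \cite[I.3.4, II.3]{Se}. Its map onto $\mathrm{Gal}(k(x)/K)$ therefore lifts to $D$, and the lift defines such a torsor. This covers the cases $\dim X\le5$ and $\dim\Sing Y\le1$.

If $Y=M^r/\mathfrak S_r$, a $K$-point of $Y$ is an effective zero-cycle $\sum_i m_i[z_i]$ of degree $r$ on $M_K$. The \'etale algebra $\prod_ik(z_i)^{m_i}$, with the evident map from its spectrum to $M$, defines the required $\mathfrak S_r$-torsor.

If $G$ is diagonal, then $Y$ is toric. Every torus orbit of $Y$ is the isomorphic image of an orbit in a toric resolution, so again $\iota(S)=1$. \qed

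\begin{rem}
For a symmetric product, $\kappa(\sum m_i[z_i])=\prod p(m_i)$, where the $z_i$ are distinct and $p$ is the partition function. So for every nonsingular $M$ of even dimension, $M^r/\mathfrak S_r$ has a resolution whose fibres have the same Euler characteristics as the Hilbert-Chow fibres of a surface. The orbifold Chern classes of these varieties, whose generating function is computed in \cite{Oh2}, are therefore images of Chern classes of resolutions. For $\dim M\ge4$ and $r\ge2$ there is no crepant resolution, since the singularities are terminal and $\mathbb Q$-factorial.
\end{rem}

\subsection{An obstruction from the Brauer group}
We prove Theorem \ref{orb} (4). Let $p$ be a prime and $\zeta$ a primitive $p$-th root of unity. Choose $u,v\in GL_p(\C)$ with $u^p=v^p=1$ and $uv=\zeta vu$. Let $G\subset GL(\C^p\otimes\C^p)$ be generated by
$$u\otimes1,\qquad v\otimes1,\qquad1\otimes u,\qquad1\otimes v .$$
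It has order $p^5$, its centre is the scalar group $\mu_p$, and $G/\mu_p\simeq\mu_p^4$. Let this quotient act on $\mathbb T=(\C^*)^4$ by translations, and put
$$X=\C^{p^2}\times\mathbb T .$$
The stabilizer is $\mu_p$ along $\{0\}\times\mathbb T$ and trivial elsewhere, and it acts with determinant $1$. For the image $S$ of $\{0\}\times\mathbb T$ we have $\kappa(S)=p$.

Blow up $\{0\}\times\mathbb T$ in $X$. The stabilizers now act by pseudo-reflections, so the quotient is a resolution of $Y$. Its exceptional divisor is $(\PP^{p^2-1}\times\mathbb T)/\mu_p^4$. The generic fibre over $S$ is the Severi-Brauer variety of the central simple algebra
$$A=\bigl(M_{p^2}(\C)\otimes\C(\mathbb T)\bigr)^G$$
of degree $p^2$ over $\C(S)$.

Under conjugation, $M_{p^2}(\C)$ contains each character of $\mu_p^4$ exactly once, on a line spanned by an invertible matrix $u^av^b\otimes u^cv^d$. Hence $(M_{p^2}(\C)\otimes\C[\mathbb T])^G$ is a $\Z^4$-graded ring whose graded pieces are lines spanned by units. Comparing leading terms shows that it has no zero divisors. Its central localization $A$ is therefore a division algebra.

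The residue field of a closed point of the Severi-Brauer variety splits $A$, so its degree is divisible by $p^2$. Thus $p^2$ divides $\iota(S)$, and $\iota(S)$ does not divide $\kappa(S)=p$. The case $p=2$ has dimension $8$, and odd $p$ gives groups of odd order. \qed

\begin{rem}
In this example $Y$ is \'etale locally isomorphic to $(\C^{p^2}/\mu_p)\times\C^4$. That product has a resolution with the required fibres, by Theorem \ref{orb} (3) for the first factor. So the obstruction is not visible in the analytic type of the singularities.
\end{rem}

\section{Singular models}

\subsection{Birational models}

\begin{lem}\label{pinch}
Let $T$ be a subvariety of codimension $c\ge2$ in a variety $Y_1$, and let $e=\pm1$. There is a projective birational morphism of varieties $Y_2\to Y_1$ such that $\br{Y_2}-\one_{Y_1}-e\one_T$ is supported in dimension less than $\dim T$. Moreover, every point of $Y_1$ has a preimage with the same residue field.
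\end{lem}

\begin{proof}
Put $n=\dim Y_1$. Choose sections $a_1,\dots,a_c$ of an ample line bundle whose common zero set $Z$ contains $T$ and has pure codimension $c$. Let $\Gamma\subset Y_1\times\PP^{c-1}$ be the set defined by $a_iu_j=a_ju_i$. Locally it is cut out by $c-1$ equations, so its components have dimension at least $n$. Since $Z\times\PP^{c-1}$ has dimension $n-1$, the set $\Gamma$ is irreducible. It is isomorphic to $Y_1$ over $Y_1-Z$ and has fibre $\PP^{c-1}$ over $Z$.

Form a list $Z_1,\dots,Z_m$ in which $T$ occurs $c-1-e$ times and every other component of $Z$ occurs $c-1$ times. Choose vectors $p_1,q_1,\dots,p_m,q_m\in\C^c$ representing distinct points of $\PP^{c-1}$. Consider the forms $F(u)$ of degree $2m+1$, with coefficients sections of a sufficiently ample line bundle on $Y_1$, such that $F(p_j)-F(q_j)$ vanishes on $Z_j$ for every $j$. At a point $y$ they span the space of all forms satisfying $F(p_j)=F(q_j)$ for those $j$ with $y\in Z_j$. Finitely many of them suffice for this at all $y$.

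Forms of this degree take independent values at any $2m+2$ points. We therefore obtain a morphism $Y_1\times\PP^{c-1}\to Y_1\times\PP^N$ over $Y_1$ which, above $y$, identifies $p_j$ with $q_j$ when $y\in Z_j$ and identifies no other points. Let $Y_2$ be the image of $\Gamma$. Its fibre over $y\in Z$ has Euler characteristic $c-\#\{j\mid y\in Z_j\}$. This equals $1+e$ at a general point of $T$, and $1$ at a general point of every other component of $Z$. A constant point of $\PP^{c-1}$ gives the last assertion.
\end{proof}

\begin{prop}\label{birational}
If $\varphi-\one_Y$ is supported in codimension at least $2$ in a variety $Y$, then $\varphi=\br{\tilde Y}$ for a projective birational morphism of varieties $\tilde Y\to Y$.
\end{prop}

\begin{proof}
Suppose that $Y_1\to Y$ is a composite of morphisms from Lemma \ref{pinch}, and that $\varphi-\br{Y_1}$ is supported in dimension $d\le\dim Y-2$. Each $d$-dimensional component $S$ of the support is the birational image of a subvariety $T\subset Y_1$. Applying the lemma to $T$ changes $\br{Y_1}$ by $\pm\one_S$, up to a function supported in smaller dimension. Finitely many such steps lower $d$, and we conclude by induction.
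\end{proof}

\begin{proof}[Proof of Theorem \ref{ohmoto} (2)]
If no $g\ne1$ fixes a divisor pointwise, then $\kappa=1$ outside codimension $2$. Apply Proposition \ref{birational} and \S\ref{finite}. Conversely, a proper birational morphism onto a normal variety is an isomorphism over a general point $x$ of any divisor. There \eqref{conj} forces $\kappa=1$, that is, $G_x=1$.
\end{proof}

\subsection{Linear algebraic groups}\label{groups}
Here $\chi$ is the Euler characteristic with compact supports. It satisfies Fubini's formula for constructible maps, and a constructible set with a torus action has the same $\chi$ as its fixed locus. In particular a closed cone in a vector space has $\chi=1$. By the logarithm, so does the set of commuting $k$-tuples of unipotent elements of any linear algebraic group.

\begin{lem}\label{com}
Let $H$ be a linear algebraic group and $k\ge1$. Then $\chi(\Com(H;k))$ is an integer multiple of $\chi(H)$.
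\end{lem}

\begin{proof}
Suppose that $H$ contains a nontrivial torus $T$. Passing to fixed points under conjugation replaces $H$ by the centralizer of $T$. Then $T$ acts freely on commuting tuples by translating the first entry. Both Euler characteristics are therefore zero.

Otherwise $H=U\rtimes\Gamma$, with $U$ unipotent and $\Gamma$ finite. Send a commuting tuple to the tuple of its semisimple parts. Each fibre is the set of commuting unipotent tuples in a centralizer, so it has $\chi=1$. A commuting semisimple tuple generates a subgroup meeting $U$ trivially. Hence the commuting semisimple tuples over a given $\gamma\in\Com(\Gamma;k)$ correspond to the splittings of $H\to\Gamma$ over the subgroup generated by $\gamma$. These form one $U$-conjugacy class, which is an affine space. It follows that $\chi(\Com(H;k))=|\Com(\Gamma;k)|$, and in particular $\chi(H)=|\Gamma|$. By Burnside's lemma the ratio is the number of $\Gamma$-orbits in $\Com(\Gamma;k-1)$.
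\end{proof}

\begin{proof}[Proof of Theorem \ref{ohmoto} (1)]
By Lemma \ref{com}, $\alpha^{(k)}_{X/G}=\varphi\cdot\alpha^{(1)}_{X/G}$ for an invariant function $\varphi\in\F(X)$. Write $\varphi=\sum_ia_i\one_{Z_i}$ with $Z_i$ closed and invariant.

Let $Q$ be the product of an elliptic curve and $\PP^2$, with trivial $G$-action; thus $\chi(Q)=0$. Choose disjoint closed subsets $D_i\subset Q$ of codimension at least $2$ with $\chi(D_i)=a_i$. For example, take the union of a nonsingular plane curve and finitely many points, in a separate copy of $\PP^2$ for each $i$. Put
$$\mathcal Z=\coprod_iZ_i\times D_i\subset X\times Q .$$
Every coherent $G$-sheaf on a nonsingular $G$-variety is a quotient of a $G$-vector bundle \cite{Tho}. Since $X\times Q$ embeds in such a variety, $\mathcal Z$ is the zero set of an invariant section $\sigma$ of a $G$-vector bundle $\mathcal E$ of rank $r\ge2$.

In the bundle $\PP(\mathcal E^\vee)$ of lines in $\mathcal E^\vee$, let $\tilde X$ be the reduced hypersurface of lines annihilating $\sigma$. Outside $\mathcal Z$ it is a $\PP^{r-2}$-bundle. The preimage of $\mathcal Z$ has codimension at least $2$ in $\PP(\mathcal E^\vee)$, so it contains no component of $\tilde X$. Hence $\tilde X$ is irreducible. Let $f:\tilde X\to X$ be the projection.

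Fix $x\in X$ and put $F=f^{-1}(x)$. If a semisimple element acts linearly on a vector space $L$, its fixed locus in $\PP(L)$ has Euler characteristic $\dim L$. Projecting $F$ to $Q$, we find for every semisimple $s\in G_x$ that
$$\chi(F^s)=(r-1)\chi(Q)+\sum_{i:\,x\in Z_i}\chi(D_i)=\varphi(x).$$

Now $(f_*\alpha^{(1)}_{\tilde X/G})(x)$ is the Euler characteristic of $\{(g,z)\in G_x\times F\mid gz=z\}$. Send $(g,z)$ to $(g_s,z)$, where $g_s$ is the semisimple part. The fibre over $(s,z)$ is the unipotent variety of the centralizer of $s$ in $G_z$, which has $\chi=1$. Writing $G_x^{ss}$ for the set of semisimple elements, we get
$$(f_*\alpha^{(1)}_{\tilde X/G})(x)=\varphi(x)\,\chi(G_x^{ss}).$$
The same argument with $F$ replaced by a point gives $\chi(G_x^{ss})=\chi(G_x)$. So the right side is $\varphi(x)\,\alpha^{(1)}_{X/G}(x)=\alpha^{(k)}_{X/G}(x)$.
\end{proof}

\begin{thebibliography}{99}
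\bibitem{AKMW} D.~Abramovich, K.~Karu, K.~Matsuki and J.~W\l odarczyk, {\it Torification and factorization of birational maps}, J. Amer. Math. Soc. 15 (2002), 531--572.
\bibitem{Alu} P.~Aluffi, {\it Modification systems and integration in their Chow groups}, Selecta Math. 11 (2005), 155--202.
\bibitem{Bat} V.~Batyrev, {\it Non-Archimedean integrals and stringy Euler numbers of log-terminal pairs}, J. Eur. Math. Soc. 1 (1999), 5--33.
\bibitem{Ber} D.~Bergh, {\it Functorial destackification of tame stacks with abelian stabilisers}, Compos. Math. 153 (2017), 1257--1315.
\bibitem{BR} D.~Bergh and D.~Rydh, {\it Functorial destackification and weak factorization of orbifolds}, arXiv:1905.00872.
\bibitem{BKR} T.~Bridgeland, A.~King and M.~Reid, {\it The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. 14 (2001), 535--554.
\bibitem{Bro} P.~Brosnan, {\it Steenrod operations in Chow theory}, Trans. Amer. Math. Soc. 355 (2003), 1869--1903.
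\bibitem{CK} M.~Coste and K.~Kurdyka, {\it Le discriminant d'un morphisme de vari\'et\'es alg\'ebriques r\'eelles}, Topology 37 (1998), 393--399.
\bibitem{EKM} R.~Elman, N.~Karpenko and A.~Merkurjev, {\it The algebraic and geometric theory of quadratic forms}, Amer. Math. Soc., 2008.
\bibitem{ELW} H.~Esnault, M.~Levine and O.~Wittenberg, {\it Index of varieties over Henselian fields and Euler characteristic of coherent sheaves}, J. Algebraic Geom. 24 (2015), 693--718.
\bibitem{FLNU} T.~de Fernex, E.~Lupercio, T.~Nevins and B.~Uribe, {\it Stringy Chern classes of singular varieties}, Adv. Math. 208 (2007), 597--621.
\bibitem{HT} S.~Halperin and D.~Toledo, {\it Stiefel-Whitney homology classes}, Ann. of Math. 96 (1972), 511--525.
\bibitem{HH} F.~Hirzebruch and T.~H\"ofer, {\it On the Euler number of an orbifold}, Math. Ann. 286 (1990), 255--260.
\bibitem{Ken} G.~Kennedy, {\it MacPherson's Chern classes of singular algebraic varieties}, Comm. Algebra 18 (1990), 2821--2839.
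\bibitem{Mac} R.~MacPherson, {\it Chern classes for singular algebraic varieties}, Ann. of Math. 100 (1974), 423--432.
\bibitem{MP} C.~McCrory and A.~Parusi\'nski, {\it Algebraically constructible functions}, Ann. Sci. \'Ecole Norm. Sup. 30 (1997), 527--552.
\bibitem{Oh} T.~Ohmoto, {\it Equivariant Chern classes of singular algebraic varieties with group actions}, Math. Proc. Cambridge Philos. Soc. 140 (2006), 115--134.
\bibitem{Oh2} T.~Ohmoto, {\it Generating functions of orbifold Chern classes I: symmetric products}, Math. Proc. Cambridge Philos. Soc. 144 (2008), 423--438.
\bibitem{PS} M.~Paulsen and S.~Schreieder, {\it The construction problem for Hodge numbers modulo an integer}, Algebra Number Theory 13 (2019), 2427--2434.
\bibitem{Se} J.-P.~Serre, {\it Galois cohomology}, Springer, 1997.
\bibitem{Tho} R.~W.~Thomason, {\it Equivariant resolution, linearization, and Hilbert's fourteenth problem over arbitrary base schemes}, Adv. Math. 65 (1987), 16--34.
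\end{thebibliography}
\end{document}
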